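\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title{Spectral transform, lifespan and sorting for the infinite relativistic Toda lattice with arbitrary positive data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the generalized relativistic Toda lattice on the half-line and on the whole line, for all positive data and every flow generated by a Laurent polynomial $F$. No growth condition is imposed on the data or on the solution. The solutions on $[0,T)$ correspond bijectively to the pairs of solutions $\mu_\pm$ of two strong Stieltjes moment problems for which $e^{\mp tF}$ is $\mu_\pm$-integrable when $0\le t<T$. This gives the exact lifespan and decides when the solution is unique. For increasing $F$ we then determine which solutions have the sorting property. The Lax matrix $L$ has an entrywise limit with positive diagonal, and $M$ tends to the identity, if and only if a positive number separates (weakly) the essential spectrum of the left half of the lattice from that of the right half, the former lying below. We identify the limit and the exponential rates.
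\end{abstract}

\section{Introduction}

Ruijsenaars \cite{Rui} found a relativistic deformation of the Toda lattice, now called the relativistic Toda lattice (RTL). In the variables of Bruschi and Ragnisco \cite{BR} it belongs to the family of systems
\begin{equation}\label{rtl}
\begin{aligned}
\dot a_n&=F(LM^{-1})_{n,n-1}-F(M^{-1}L)_{n+1,n},\\
\dot b_n&=F(M^{-1}L)_{n+1,n}-F(LM^{-1})_{n+1,n}.
\end{aligned}
\end{equation}
Here $a_n,b_n>0$, and $L,M$ are the bidiagonal matrices with $L_{nn}=a_n$, $L_{n,n+1}=1$, $M_{nn}=1$ and $M_{n+1,n}=-b_n$. The two usual forms of the RTL are $F(x)=1/x$ and $F(x)=x$. The latter reads
\[
\dot a_n=a_n(b_{n-1}-b_n),\qquad \dot b_n=b_n(a_n-a_{n+1}+b_{n-1}-b_{n+1}).
\]

For finitely many sites, Coussement, Kuijlaars and Van Assche \cite{CKV} solved \eqref{rtl} by a transform analogous to that of Moser \cite{Moser}. They encode the data in a measure $\mu$ on $(0,\infty)$, which the flow multiplies by $e^{-tF}$. For increasing $F$ they proved the sorting property: $b_n(t)\to0$, and $a_n(t)$ tends to the $n$th smallest atom of $\mu$, at explicit exponential rates.

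Our aim is to find the full extent of these two results on the half-line $n\ge1$ (where $b_0=0$) and on the whole line $n\in\mathbb Z$. Throughout, $F$ is a nonconstant real Laurent polynomial, so that \eqref{rtl} makes sense for all positive sequences. A \emph{solution} on an interval is any family of positive $C^1$ functions $a_n,b_n$ satisfying \eqref{rtl}. Nothing is assumed as $|n|\to\infty$.

Cut the lattice between the sites $0$ and $1$. Each half defines a strong Stieltjes moment problem, whose solutions $\mu_+$ (right half) and $\mu_-$ (left half) we call spectral measures. There may be many of them. In Theorem \ref{main} we prove that the solutions on $[0,T)$ with given initial data are in bijection with the pairs of spectral measures such that
\begin{equation}\label{adm}
\int e^{-uF}\,d\mu_+<\infty,\qquad \int e^{uF}\,d\mu_-<\infty,\qquad 0\le u<T .
\end{equation}
On the half-line every statement about $\mu_-$ is to be omitted. It follows that the lifespan is exactly the smaller of two critical exponents, and that it is not affected by the coupling between the halves. Forward uniqueness fails only through an indeterminate moment problem, and then it does fail. On an open time interval, by contrast, every solution is analytic and is determined by its value at one time.

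In Section \ref{sec:sort} we let $F$ be strictly increasing. Let $\alpha\in[0,\infty]$ be the largest accumulation point of $\supp\mu_-$, with $\alpha=0$ on the half-line. Let $\beta\in[0,\infty]$ be the smallest accumulation point of $\supp\mu_+$. Theorem \ref{sorting} says that a solution on $[0,\infty)$ satisfies
\begin{equation}\label{sorts}
b_n(t)\to0,\qquad a_n(t)\to\lambda_n\in(0,\infty)\qquad\text{as }t\to\infty,\text{ for every }n,
\end{equation}
if and only if
\begin{equation}\label{order}
\alpha\le\beta,\qquad \alpha<\infty,\qquad \beta>0 .
\end{equation}
The $\lambda_n$ then list the eigenvalues in $(\alpha,\beta)$ in increasing order, and the remaining $\lambda_n$ equal $\alpha$ or $\beta$. Theorem \ref{rates} gives the rates. We do not describe the long-time behaviour when $\alpha>\beta$ or when $F$ is not monotone.

For the infinite RTL, earlier work includes the scattering transform of Cosentino \cite{Cos} and the construction of half-line solutions from T-fractions and moment functionals by Common \cite{Com} and by Bracciali, Silva and Sri Ranga \cite{BSR}. For the nonrelativistic lattice, unbounded data were treated in \cite{IV,KXZ}. The closest result is due to Zhang \cite{Zhang}. He shows that the first nonrelativistic flow on $\mathbb Z$ has a solution for all positive and negative times if and only if both half-line measures have all exponential moments, and that this solution is unique. Our theorem covers every flow of the hierarchy, finite lifespans, and one-sided time intervals, on which uniqueness can fail. It holds for the nonrelativistic hierarchy too (Remark \ref{toda}).

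Two of our tools occur in \cite{Zhang} for the first Toda flow: the positivity of tau functions, and the scalar case of the transport equation \eqref{transport}, which resembles Simon's $A$-equation \cite{SimA}. Zhang compares tau functions with half-line measures through the sign pattern of a Jacobi matrix. Higher flows have no such pattern, and we use a Fredholm determinant and analytic continuation instead.

Sorting on the half-line was established for bounded Toda flows by Deift, Li and Tomei \cite{DLT}; see also \cite{Li}, and \cite{SimS} for Schur flows. On the whole line, detailed asymptotics are known for steplike Toda data \cite{DKKZ}. We know of no earlier necessary and sufficient condition for sorting on the whole line.

\section{The direct and inverse spectral problem}

\subsection{The direct spectral problem}

For a lattice with sites $1,\dots,N$, define $P_{-1}=0$, $P_0=1$ and
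\[
P_n=(x-a_n)P_{n-1}-b_{n-1}xP_{n-2}.
\]
We use the following results of \cite[Sections 2 and 3.2]{CKV}. There is a bijection between positive data and probability measures $\mu$ on $(0,\infty)$ with $N$ atoms, such that the atoms are the zeros of $P_N$ and
\begin{equation}\label{orth}
\int P_mP_n\,x^{-n}\,d\mu=\delta_{mn}\,b_1\cdots b_n,\qquad 0\le m\le n<N .
\end{equation}
Under \eqref{rtl} the measure at time $t$ is $e^{-tF}\mu/\int e^{-tF}d\mu$.

It is convenient to replace the pair $(L,M)$ by one symmetric matrix, of Laurent--Jacobi type \cite{HN}; compare \cite{FG}. For any lattice let $D$ have the nonzero entries
\[
D_{nn}=\sqrt{a_n},\qquad D_{mm'}=\sqrt{b_n}\quad\text{where }\{m,m'\}=\{n,n+1\}\text{ and }m\text{ is odd}.
\]
Its inverse has the same pattern, with entries $a_n^{-1/2}$ and $-(b_n/a_na_{n+1})^{1/2}$. Put $X=DD^T$. Both $X$ and $X^{-1}$ are symmetric and pentadiagonal, and
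\begin{equation}\label{entries}
\begin{array}{llll}
n\text{ odd}:& X_{nn}=a_n+b_{n-1}+b_n,& X^{-1}_{nn}=1/a_n,& X_{n+2,n}\ne0=X^{-1}_{n+2,n},\\[1mm]
n\text{ even}:& X_{nn}=a_n,& X^{-1}_{nn}\ge1/a_n,& X_{n+2,n}=0\ne X^{-1}_{n+2,n}.
\end{array}
\end{equation}
Also $X_{n+1,n}^2=a_mb_n$, where $m$ is the even element of $\{n,n+1\}$. Thus $X^{\pm1}$ determine the data. Shifting the sites by one, or reflecting them by $n\mapsto1-n$, interchanges the parities and replaces $D$ by $D^T$.

\begin{lemma}\label{bases}
For a lattice with sites $1,\dots,N$ put $u_n=x^{-(n-1)/2}P_{n-1}/\sqrt{b_1\cdots b_{n-1}}$ and
\[
(\varphi_n,\chi_n)=\bigl(u_n,\sqrt{a_n/x}\,u_n\bigr)\quad(n\text{ odd}),\qquad
(\varphi_n,\chi_n)=\bigl(\sqrt{a_n/x}\,u_n,u_n\bigr)\quad(n\text{ even}).
\]
Then $(\varphi_n)$ and $(\chi_n)$ are orthonormal bases of $L^2(\mu)$, in which multiplication by $x$ has the matrices $DD^T$ and $D^TD$. In each basis, the span of the first $n$ functions is independent of the data.
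\end{lemma}

\begin{proof}
The recurrence reads $\sqrt{b_n}u_{n+1}+\sqrt{b_{n-1}}u_{n-1}=(x^{1/2}-a_nx^{-1/2})u_n$. At an atom $x$ this says $D\chi=\sqrt x\,\varphi$ and $D^T\varphi=\sqrt x\,\chi$. So the vectors $\varphi(x)$ form an orthogonal eigenbasis of $DD^T$, the vectors $\chi(x)$ form one of $D^TD$, and $|\varphi(x)|=|\chi(x)|$.

Since $\varphi_1=1$ and $\varphi_n$ is a multiple of $x^{-\lfloor n/2\rfloor}P_{n-1}$, \eqref{orth} gives $\sum_x\mu(\{x\})\varphi(x)=e_1$, the first unit vector. Taking the scalar product with $\varphi(x)$ gives $\mu(\{x\})|\varphi(x)|^2=1$. This proves the first claim. The two spans consist of the polynomials of degree less than $n$, multiplied by $x^{-\lfloor n/2\rfloor}$ and by $x^{-1/2-\lfloor(n-1)/2\rfloor}$ respectively.
\end{proof}

Setting $b_0=0$ splits $X$ as $X_-\oplus X_+$, on the sites $n\le0$ and $n\ge1$.

\begin{definition}
A \emph{spectral measure} of the right half is a probability measure $\mu_+$ on $(0,\infty)$ with $\int x^kd\mu_+=(X_+^k)_{11}$ for all $k\in\mathbb Z$. A spectral measure $\mu_-$ of the left half is one for the reflected data $\tilde a_n=a_{1-n}$, $\tilde b_n=b_{-n}$, $n\ge1$.
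\end{definition}

Each moment agrees with that of all sufficiently long finite sections. The measures of these sections are therefore tight, and every limit point is a spectral measure.

Number the sites of $X_-$ by $1-n$. Put $p^+_{ik}=\varphi_i\varphi_k$ and $p^-_{ik}=\chi_i\chi_k$, the latter formed with the reflected data. Lemma \ref{bases}, applied to long sections, gives
\begin{equation}\label{calc}
g(X_\pm)_{ik}=\int g\,p^\pm_{ik}\,d\mu_\pm
\end{equation}
for Laurent polynomials $g$, and for all $g$ if the lattice is finite. The $p^\pm_{ik}$ are Laurent polynomials, and for either sign they span all Laurent polynomials when the half is infinite. Note that $p_{11}^+=1$ and $p^-_{11}=a_0/x$.

\subsection{The inverse spectral problem}

Let $\mu$ be a probability measure on $(0,\infty)$ with infinite support and finite moments of all orders $k\in\mathbb Z$. It is a spectral measure for exactly one positive half-lattice \cite{JTW}. Indeed $P_n$ is the monic orthogonal polynomial of degree $n$ for $x^{-n}d\mu$, we have $a_n=-P_n(0)/P_{n-1}(0)$, and $b_n$ is given by \eqref{orth}. Each $a_n$ and $b_n$ is a continuous function of finitely many moments.

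A triple $\cS=(\mu_-,b_0,\mu_+)$ with $b_0>0$ thus determines a lattice. We allow both measures to have finite support, and then call $\cS$ finite. We call $\cS$ \emph{$T$-admissible} if \eqref{adm} holds.

For $T$-admissible triples, $\cS_j\to\cS$ means that $b_0$ converges, the measures converge weakly, all their moments converge, and the integrals in \eqref{adm} converge for rational $u$. This convergence is metrizable. By H\"older's inequality and uniform integrability it implies that
\begin{equation}\label{conv}
\int p\,e^{\mp uF}d\mu^j_\pm\to\int p\,e^{\mp uF}d\mu_\pm\quad\text{locally uniformly in }u\in[0,T)
\end{equation}
for each Laurent polynomial $p$. Every $T$-admissible triple is a limit of finite ones. To see this, restrict the measures to $[1/j,j]$, divide this interval into cells on which $F$ and $\log x$ vary by at most $1/j$, move the mass of each cell to one of its points, and normalize.

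\begin{lemma}\label{unique}
A positive measure $\mu$ on $(0,\infty)$ is determined by the integrals $\int x^ke^{-uF}d\mu$, if these converge for all $k\in\mathbb Z$ and all $u$ in an interval.
\end{lemma}

\begin{proof}
By uniqueness for the Laplace transform, they determine the image under $F$ of each measure $x^k\mu$. So they determine the image of $\mu$, and all moments of the conditional measure on almost every fibre of $F$. The fibres are finite, so these moments determine the conditional measures.
\end{proof}

\section{The generalized RTL and spectral evolution}

\subsection{The generalized RTL on an infinite lattice}

The matrices $M^{-1}L$ and $LM^{-1}$ vanish above the first superdiagonal, and their inverses vanish below the first subdiagonal. Hence the right-hand sides of \eqref{rtl} are polynomials in finitely many $a_k^{\pm1},b_k$. In particular solutions are $C^\infty$. Moreover, at a given time, finitely many derivatives of finitely many variables are the same as for a sufficiently long finite section evolving by the finite RTL. We refer to this as \emph{locality}.

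If $b_m=0$, the matrices are block triangular and the two sides of this bond decouple. Therefore
\begin{equation}\label{fg}
\dot a_n=b_{n-1}g_{n-1}-b_nf_n,\qquad \dot b_n=b_n(f_n-g_n),
\end{equation}
with polynomials $f_n,g_n$ in finitely many $a_k^{\pm1},b_k$. When $b_{n-1}=b_n=b_{n+1}=0$, a computation with $2\times2$ matrices gives
\begin{equation}\label{fg0}
f_n=a_nF[a_n,a_{n+1}],\qquad g_n=a_{n+1}F[a_n,a_{n+1}],
\end{equation}
where the brackets denote the divided difference.

For a symmetric matrix $Z$, let $U(Z)$ be the upper triangular matrix with $U(Z)+U(Z)^T=Z$, and let $B(Z)=\frac12Z-U(Z)$, which is skew-symmetric. Put $Y=F(X)$, a band matrix, and $U=U(Y)$. Let $R(t)$ be the upper triangular solution of $\dot R=-UR$, $R(0)=I$. Each entry of $R$ solves a finite linear system, and $R_{nn}>0$. The next lemma is the form that the QR factorization of Symes \cite{Symes} takes here.

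\begin{lemma}\label{lax}
Every solution satisfies
\begin{equation}\label{laxeq}
\dot G=[B(Y),G]=[G,U],\qquad G\in\{X,X^{-1},Y\}.
\end{equation}
For a finite lattice, $e^{-tY(0)/2}=Q(t)R(t)$ with $Q(t)$ orthogonal, and $X(t)=Q^TX(0)Q$.
\end{lemma}

\begin{proof}
Let the lattice be finite, with measure $\mu_t$ at time $t$. Multiplication by a constant times $e^{-tF/2}$ maps $L^2(\mu_t)$ isometrically onto $L^2(\mu_0)$. By Lemma \ref{bases} it maps the basis at time $t$ to the Gram--Schmidt orthonormalization of $e^{-tF/2}$ times the basis at time $0$. Thus $X(t)=Q^TX(0)Q$, where $e^{-tY(0)/2}=Q\tilde R$ is the QR factorization.

Differentiation gives $-\frac12Y=Q^T\dot Q+\dot{\tilde R}\tilde R^{-1}$. Hence $Q^T\dot Q=-B(Y)$ and $\tilde R=R$. This proves \eqref{laxeq}, since $G$ commutes with $Y$. The infinite case follows by locality.
\end{proof}

\begin{lemma}\label{tri}
The initial data and $Y(t)$ determine the solution. If the entries of $Y$ are analytic in $t$, so is the solution. On a compact time interval, each of $a_n^{\pm1},b_n^{\pm1}$ is bounded in terms of finitely many initial values and bounds for finitely many entries of $Y$.
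\end{lemma}

\begin{proof}
For $G=X^{\pm1}$ and $i\ge k$, \eqref{laxeq} reads
\[
\dot G_{ik}=\tfrac12(Y_{kk}-Y_{ii})G_{ik}+\sum_{l<k}G_{il}Y_{lk}-\sum_{l>i}Y_{il}G_{lk}.
\]
The sums contain only entries of $G$ farther from the diagonal than $G_{ik}$. So we can solve these scalar linear equations successively for $i-k=2,1,0$. Now use \eqref{entries}. The lower bound for $b_n$ follows from \eqref{fg}.
\end{proof}

\subsection{Tau functions and the construction of solutions}

Let $H_n$ be the space of square summable sequences supported on the sites $\le n$, and let $\Pi_n$ be the orthogonal projection onto it. Put $\gamma_n=\sum_{i>n\ge k}Y_{ik}^2$. By \eqref{laxeq},
\begin{equation}\label{diag}
\dot Y_{nn}=\gamma_{n-1}-\gamma_n .
\end{equation}
Define $\tau_n$, and $\sigma_{n,v}$ for finitely supported $v\in H_n^\perp$, by
\[
(\log\tau_n)''=\gamma_n,\qquad \tau_n(0)=1,\qquad \dot\tau_n(0)=0,\qquad
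\sigma_{n,v}=\tau_n\,|(1-\Pi_n)Rv|^2 .
\]
By polarization these functions give the entries of $R^T(1-\Pi_n)R$. Differences in $n$ give the products $R_{ni}R_{nk}$. So they determine $R$, then $U=-\dot RR^{-1}$, and then $Y$. Each of these steps preserves analyticity.

For a finite lattice we have $e^{-tY(0)}=R^TR$ and $(\log R_{kk}^2)'=-Y_{kk}$. With \eqref{diag} this gives, for $|v|=1$,
\begin{equation}\label{minors}
e^{t\tr\Pi_nY(0)}\det\bigl(Pe^{-tY(0)}P\bigr)=
\begin{cases}\tau_n(t),&P=\Pi_n,\\ \sigma_{n,v}(t),&P=\Pi_n+vv^T,\end{cases}
\end{equation}
where the determinant is taken on $\ran P$. By the Cauchy--Binet formula in an eigenbasis of $Y(0)$, both functions are then sums of exponentials with nonnegative coefficients.

\begin{lemma}\label{analytic}
Every solution on an open interval is real analytic, and is determined by its value at any one time.
\end{lemma}

\begin{proof}
We may assume that the interval contains $0$. Fix a time $s$, and let $\tilde\tau,\tilde\sigma$ belong to a long finite section of the data at time $s$. By locality, $\tau_n(s+h)$ and $\sigma_{n,v}(s+h)$ agree at $h=0$, to any prescribed order, with
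\[
\tau_n(s)e^{ch}\tilde\tau_n(h)\quad\text{and}\quad \tau_n(s)e^{ch}\tilde\sigma_{n,w}(h),
\]
where $c=\dot\tau_n(s)/\tau_n(s)$ and $w=(1-\Pi_n)R(s)v$. So all even derivatives of $\tau_n$ and $\sigma_{n,v}$ are nonnegative at every $s$.

By a theorem of Bernstein (see \cite{Boas}), a $C^\infty$ function on an open interval whose even derivatives are all nonnegative is analytic. Hence $Y$ is analytic, and Lemma \ref{tri} applies. Finally, \eqref{rtl} expresses all derivatives at one time in terms of the data at that time.
\end{proof}

The following identity expresses \eqref{minors} through the two halves separately. It is an instance of the determinant formulas for semi-separable kernels \cite{GGK}, and we give a direct proof.

\begin{lemma}\label{fredholm}
Let $Y$ be a finite symmetric matrix and $P$ an orthogonal projection. Let $Y_-,Y_+$ be the compressions of $Y$ to $\ran P$ and $\ker P$. Suppose that $(1-P)YP=E_+\Gamma E_-^T$, with isometries $E_-$ into $\ran P$ and $E_+$ into $\ker P$. Put $k_\pm(u)=E_\pm^Te^{\mp uY_\pm}E_\pm$, and define on vector-valued $L^2[0,t]$
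\[
(\cK_+w)(s)=\int_0^sk_+(s-s')w(s')\,ds',\qquad (\cK_-w)(s)=\int_s^tk_-(s'-s)w(s')\,ds'.
\]
Then
\[
e^{t\tr Y_-}\det(Pe^{-tY}P)=\det(I+\Gamma^T\cK_+\Gamma\cK_-).
\]
\end{lemma}

\begin{proof}
Write $Y=Y_0+V$ with $Y_0=Y_-\oplus Y_+$. Put $Y_\varepsilon=Y_0+\varepsilon V$ and $\Delta(\varepsilon)=\det(Pe^{-tY_\varepsilon}P)$. For real $\varepsilon$, the operator $d/ds+Y_\varepsilon$ with boundary conditions $(1-P)w(0)=0$ and $Pw(t)=0$ has the Green kernel
\[
G_\varepsilon(s,s')=\one_{s>s'}e^{-(s-s')Y_\varepsilon}-e^{-sY_\varepsilon}P(Pe^{-tY_\varepsilon}P)^{-1}Pe^{-(t-s')Y_\varepsilon}.
\]
Duhamel's formula gives $\Delta'/\Delta=\int_0^t\tr VG_\varepsilon(s,s)\,ds$. For small $\varepsilon$ we have $G_\varepsilon=\sum_l(-\varepsilon)^lG_0(VG_0)^l$, where
\[
G_0(s,s')=\bigl(-\one_{s\le s'}e^{(s'-s)Y_-}\bigr)\oplus\bigl(\one_{s>s'}e^{-(s-s')Y_+}\bigr).
\]
As $V$ is off-diagonal, only terms with an even number $2m$ of factors $V$ contribute to the trace. Moreover $\tr(VG_0)^{2m}=2(-1)^m\tr\cK^m$ with $\cK=\Gamma^T\cK_+\Gamma\cK_-$. This operator is of trace class, being a product of two Hilbert--Schmidt operators. Hence
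\[
\frac{\Delta'}{\Delta}=2\sum_{m\ge1}(-1)^{m-1}\varepsilon^{2m-1}\tr\cK^m=\frac d{d\varepsilon}\log\det(I+\varepsilon^2\cK).
\]
So $\Delta(\varepsilon)=\Delta(0)\det(I+\varepsilon^2\cK)$ for small $\varepsilon$. Both sides are entire, and we may take $\varepsilon=1$.
\end{proof}

For a finite triple $\cS$, let $\Phi(\cS)$ be the solution of the finite RTL with the corresponding initial data.

\begin{lemma}\label{exist}
For each infinite $T$-admissible triple $\cS$ there is a solution $\Phi(\cS)$ on $[0,T)$, with the initial data determined by $\cS$, which has the following property. Whenever $\cS_j\to\cS$, each variable of $\Phi(\cS_j)$ converges locally uniformly to that of $\Phi(\cS)$.
\end{lemma}

\begin{proof}
First let the $\cS_j$ be finite. Their initial data converge at each site.

\emph{The tau functions converge.} Fix $P$ as in \eqref{minors}, and write $Y$ for the initial matrix of the $j$th lattice. There is a finite set of sites $J$, independent of $j$, such that
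\[
P-\Pi_0,\quad (1-P)YP,\quad V_+=(1-P)Y(1-P)-0\oplus F(X_+),\quad V_-=PYP-F(X_-)\oplus0
\]
are supported in $J\times J$. Their entries converge as $j\to\infty$.

Let $k^0(u)$ and $k(u)$ be the $J\times J$ blocks of $e^{-u(0\oplus F(X_+))}$ and $e^{-u(1-P)Y(1-P)}$. By \eqref{calc} and \eqref{conv}, $k^0$ converges locally uniformly on $[0,T)$. By Duhamel's formula, $k$ solves the Volterra equation
\[
k(u)=k^0(u)-\int_0^uk^0(u-w)V_+k(w)\,dw ,
\]
so $k$ converges too. The same argument applies on the left, with $V_-$ and the opposite sign of $u$. Choose $E_\pm$ with ranges $\ker P\cap\ell^2(J)$ and $\ran P\cap\ell^2(J)$. Then the kernels in Lemma \ref{fredholm} converge uniformly, and $\cK$ converges in trace norm. Thus $\tau_n$ and $\sigma_{n,v}$ converge on $[0,T)$, to limits that depend only on $\cS$.

\emph{The solutions are bounded.} For each finite lattice, $\tau_n(t)=\int e^{-t\xi}d\rho(\xi)$, where $\rho$ is a probability measure with mean $0$ and variance $\gamma_n(0)$. In particular $\tau_n\ge1$. If $0\le t\le T'<T''<T$, then $\xi^2e^{-t\xi}\le\xi^2+ce^{-T''\xi}$ with $c=c(T',T'')$. Therefore
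\[
\gamma_n(t)\le\ddot\tau_n(t)\le\gamma_n(0)+c\,\tau_n(T'').
\]
Together with \eqref{diag}, this bounds each entry of $Y(t)$ on $[0,T']$, uniformly in $j$. By Lemma \ref{tri} and \eqref{rtl}, the same is true of $a_n^{\pm1}$, $b_n^{\pm1}$ and their derivatives.

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging to a solution on $[0,T)$. The functions $\tau_n,\sigma_{n,v}$ of this solution are the limits found above, and they determine it. So the limit depends only on $\cS$, and we call it $\Phi(\cS)$.

For infinite $\cS_j$, approximate each by a finite triple and use a diagonal argument.
\end{proof}

\subsection{The evolution of the spectral data}

On the whole line the half-line measures do not evolve by multiplication. Their Laplace transforms, however, satisfy a transport equation.

Consider any solution on $[0,T)$. Let $Z=F(X_+)$ or $Z=-F(X_-)$, with sites numbered $1,2,\dots$. Away from the first few sites $Z$ agrees with $Y$, or with the reflection of $-Y$. Reflection changes the sign of $B$, so in both cases \eqref{laxeq} shows that
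\[
C=\dot Z-[B(Z),Z]
\]
is supported in the upper left $r\times r$ corner, for any sufficiently large $r$. We regard $C$ as an $r\times r$ matrix. Let $A$ and $m_k$ be the $r\times r$ corners of $U(Z)$ and $Z^k$.

If $E$ is the inclusion of the first $r$ coordinates, then $B(Z)E=\frac12ZE-EA$. Differentiating $m_k=E^TZ^kE$ therefore gives
\begin{equation}\label{moments}
\dot m_k=-m_{k+1}+A^Tm_k+m_kA+\sum_{i+l=k-1}m_iCm_l .
\end{equation}
For the formal series $W(u,t)=\sum_k(-u)^km_k(t)/k!$ this says
\begin{equation}\label{transport}
\partial_tW-\partial_uW=A^TW+WA-W*CW,\qquad W(0,t)=I,
\end{equation}
where $(W*CW)(u,t)=\int_0^uW(u-w,t)C(t)W(w,t)\,dw$. The integrated form is
\begin{equation}\label{integral}
W(u,t)=I-\int_0^u\bigl(A^TW+WA-W*CW\bigr)(u-s,t+s)\,ds .
\end{equation}

\begin{lemma}\label{laplace}
Equation \eqref{integral} has a unique continuous solution on $\{u,t\ge0,\ u+t<T\}$, which depends continuously on $A$ and $C$. If $t>0$, then every spectral measure $\mu_\pm(t)$ of the corresponding half at time $t$ satisfies
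\begin{equation}\label{Wint}
W_{ik}(u,t)=\int p^\pm_{ik}\,e^{\mp uF}\,d\mu_\pm(t),\qquad 0\le u<T-t,
\end{equation}
with absolutely convergent integrals. For a finite lattice this also holds at $t=0$.
\end{lemma}

\begin{proof}
On $u+t\le T'<T$ use the norm $\sup e^{-\omega|u|}\|W(u,t)\|$. On the ball of radius $2$, the integral in \eqref{integral} has Lipschitz constant at most
\[
\omega^{-1}\bigl(2\sup\|A\|+4T'\sup\|C\|\bigr).
\]
So for large $\omega$ the right-hand side is a contraction of this ball. Any continuous solution lies in the ball for large $\omega$, since $W(0,t)=I$. This proves the first claim. For a finite lattice $E^Te^{-uZ}E$ solves \eqref{transport}, and \eqref{Wint} follows from \eqref{calc}.

In general, Lemma \ref{analytic} shows that $A$ and $C$ are analytic and bounded on a bounded convex complex neighbourhood $\Omega$ of any compact subinterval of $(0,T)$. The same contraction argument works on $\{(u,t):t\in\Omega,\ t+u\in\Omega\}$, with integrals along segments. So $W$ is analytic there. Its Taylor coefficients at $u=0$ obey the recursion \eqref{moments}, and hence equal $(-1)^km_k(t)/k!$.

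By \eqref{calc} and monotone convergence, the even terms of this series show that $\int p^\pm_{ii}\cosh(uF)\,d\mu_\pm(t)$ is finite for small $u$. So \eqref{Wint} holds for small $u$. By Landau's theorem \cite[Chapter II, \S5]{Widder}, the Laplace transform of a positive measure is singular at a finite endpoint of its interval of convergence. As $W_{ii}(\cdot,t)$ is analytic on $[0,T-t)$, \eqref{Wint} holds on this whole interval for $i=k$. The other entries follow from $2|p_{ik}^\pm|\le p^\pm_{ii}+p^\pm_{kk}$ and analytic continuation.
\end{proof}

We can now describe all solutions.

\begin{theorem}\label{main}
Let positive initial data be given on the half-line or on the whole line, and let $0<T\le\infty$. For every solution on $[0,T)$ and every $t\in(0,T)$, each half of the lattice has exactly one spectral measure $\mu_\pm(t)$. The weak limits $\mu_\pm=\lim_{t\downarrow0}\mu_\pm(t)$ exist.

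The map that sends a solution to $(\mu_-,\mu_+)$ is a bijection onto the set of pairs of spectral measures of the initial data which satisfy \eqref{adm}. Its inverse is $(\mu_-,\mu_+)\mapsto\Phi(\mu_-,b_0(0),\mu_+)$. On the half-line, $\mu_+(t)=e^{-tF}\mu_+/\int e^{-tF}d\mu_+$.
\end{theorem}

\begin{proof}
Since $r$ can be arbitrarily large, \eqref{Wint} and Lemma \ref{unique} show that $\mu_\pm(t)$ is unique for $t>0$. They also show that $\cS(t)=(\mu_-(t),b_0(t),\mu_+(t))$ is $(T-t)$-admissible.

As $t\downarrow0$, the moments of $\mu_\pm(t)$ converge to those of the initial data, so the measures are tight. For each $u<T$ the function $W_{11}(u,t)$ stays bounded. By H\"older's inequality, so do the integrals $\int e^{\mp uF}d\mu_\pm(t)$. Hence each sequence $t_j\downarrow0$ has a subsequence along which $\cS(t_j)$ converges, as $T'$-admissible triples for every $T'<T$. The limit $\cS$ is $T$-admissible, and its measures are spectral measures of the initial data. Passing to the limit in \eqref{Wint} gives
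\begin{equation}\label{Wzero}
W_{ik}(u,0)=\int p^\pm_{ik}\,e^{\mp uF}\,d\mu_\pm,\qquad 0\le u<T .
\end{equation}
By Lemma \ref{unique} the limit does not depend on the sequence. So the map is well defined.

Next fix $s\in(0,T)$. Follow the given solution on $(0,s]$, and continue with $\Phi(\cS(s))(t-s)$ on $[s,T)$. The result is a solution on $(0,T)$, which by Lemma \ref{analytic} is the given one. Letting $s\downarrow0$ and using Lemma \ref{exist}, we find that the given solution is $\Phi(\cS)$. So the map is injective.

Finally, start from a $T$-admissible $\cS$ and take finite $\cS_j\to\cS$. The coefficients $A,C$ of $\Phi(\cS_j)$ converge to those of $\Phi(\cS)$, and hence so do the functions $W$. By \eqref{Wint} for finite lattices and \eqref{conv}, the solution $\Phi(\cS)$ satisfies \eqref{Wzero} with the measures of $\cS$. By Lemma \ref{unique} it is mapped to these measures. So the map is surjective. The formula on the half-line follows from the finite case and \eqref{conv}.
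\end{proof}

Let $T_\pm\in[0,\infty]$ be the supremum of those $u\ge0$ for which $\int e^{\mp uF}d\mu_\pm<\infty$ for some spectral measure $\mu_\pm$ of the initial data. Put $T_*=\min(T_-,T_+)$, with $T_*=T_+$ on the half-line.

\begin{corollary}\label{lifespan}
A solution on $[0,T)$ exists if and only if $T\le T_*$, and every such solution extends to $[0,T_*)$. Suppose that $T_*>0$.
\begin{enumerate}
\item[(a)] If $F$ is bounded below on $(0,\infty)$, then $T_+=\infty$, and the solutions are parametrized by all spectral measures $\mu_+$. So the solution is unique if and only if the moment problem of the right half is determinate.
\item[(b)] On the whole line, the same holds with the two halves interchanged if $F$ is bounded above.
\item[(c)] In all other cases the solution is unique.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F$ is bounded below, every $\mu_+$ satisfies \eqref{adm} with $T=\infty$. Otherwise there is $c>0$ such that $F(x)\le-cx$ for large $x$, or $F(x)\le-c/x$ for small $x$. Then \eqref{adm} makes $e^{\varepsilon x}$ or $e^{\varepsilon/x}$ integrable for some $\varepsilon>0$, so $\mu_+$ is determined by its moments. The same applies to $\mu_-$ and $-F$. Since $F$ cannot be bounded on both sides, the claims follow from Theorem \ref{main}.
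\end{proof}

\begin{remark}\label{toda}
Lemma \ref{analytic} and Theorem \ref{main} also hold for the nonrelativistic Toda hierarchy $\dot X=[B(F(X)),X]$. Here $X$ is a Jacobi matrix with positive off-diagonal entries, $F$ is a nonconstant real polynomial, and the spectral measures solve Hamburger moment problems on $\mathbb R$. The entry $X_{01}$ replaces $b_0$, the orthonormal polynomials replace both bases of Lemma \ref{bases}, and Lemma \ref{lax} is classical \cite{Moser,Symes}. The lower bound for $X_{n+1,n}$ in Lemma \ref{tri} comes from the equation displayed in its proof, which is then homogeneous. The other proofs are unchanged. Taking $F$ linear and $T=\infty$, in both time directions, recovers the existence and uniqueness statements of \cite{Zhang}.
\end{remark}

\subsection{Example}

Take $F(x)=x$, $q>1$ and $\delta>0$. Consider the initial data with $a_n=1$ for all $n$, any $b_0>0$, and
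\[
b_n=q^n-1,\qquad b_{-n}=\frac n{2\delta},\qquad n\ge1 .
\]
The right half has the moments $q^{k(k+1)/2}$ of a log-normal distribution \cite{Pastro}. Up to normalization, all the measures
\[
\Bigl(1+\kappa\sin\frac{2\pi\log x}{\log q}\Bigr)\exp\Bigl(-\frac{\log^2x}{2\log q}\Bigr)\frac{dx}{\sqrt x},\qquad -1\le\kappa\le1,
\]
have these moments. The left half has a spectral measure proportional to $x^{-1/2}e^{-\delta(x+1/x)}dx$, see \cite[Example 1]{BSR}. So $T_*=\delta$. There is a continuum of solutions with these initial data, and each of them exists exactly on $[0,\delta)$.

\section{The sorting property of the generalized RTL}\label{sec:sort}

From now on $F$ is strictly increasing on $(0,\infty)$. We fix a solution on $[0,\infty)$, with measures $\mu_\pm$ as in Theorem \ref{main}, and define $\alpha,\beta$ as in the introduction. Decreasing $F$ reduces to this case. Indeed, the substitution $(a_n,b_n)\mapsto(1/a_n,\,b_n/a_na_{n+1})$ replaces $X$ by $X^{-1}$, up to signs and parity, and so replaces $F(x)$ by $F(1/x)$.

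We first assume \eqref{order}, and write $X$ for the initial matrix. Then $\supp\mu_-$ is bounded and $\supp\mu_+$ is bounded away from $0$. So both measures are determined by their moments, and the Laurent polynomials are dense in $L^2(\mu_\pm)$.

By \eqref{calc}, $X_\pm$ are therefore unitarily equivalent to multiplication by $x$ in $L^2(\mu_\pm)$, and $X_-$ and $X_+^{-1}$ are bounded. The matrices $X^{\pm1}$ differ from $X_-^{\pm1}\oplus X_+^{\pm1}$ in finitely many entries. They thus define positive self-adjoint operators, inverse to each other, and the finitely supported sequences are a core for both. The operator $X$ is bounded on each $H_n$, and $X^{-1}$ is bounded on each $H_n^\perp$. By Weyl's theorem, the spectrum of $X$ in $(\alpha,\beta)$ is discrete.

Put $\cM_\theta=\ran\one_{[\theta,\infty)}(X)$. For $\alpha<\theta<\beta$ the difference $\one_{(0,\theta)}(X)-\Pi_0$ is compact. To see this, take a continuous $g$ equal to $1$ near $[0,\alpha]$ and to $0$ near $[\beta,\infty]$. Then $g(X)-g(X_-\oplus X_+)$ is compact, and these two operators differ from the two projections by finite rank.

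Let $\nu(\theta)$ be the index of this pair of projections. Since the index is additive for projections with compact differences \cite{ASS},
\begin{equation}\label{index}
\nu(\theta)-n=\dim(\cM_\theta^\perp\cap H_n^\perp)-\dim(\cM_\theta\cap H_n),
\end{equation}
and $\nu$ increases at each eigenvalue by its multiplicity. On the half-line, $\nu(\theta)$ is simply the number of eigenvalues below $\theta$. Define
\begin{equation}\label{lambda}
\lambda_n=\inf\{\theta\in(\alpha,\beta):\nu(\theta)\ge n\},\qquad\inf\emptyset=\beta .
\end{equation}
This sequence lists the eigenvalues in $(\alpha,\beta)$ in increasing order, and its other terms are $\alpha$ or $\beta$.

All $\lambda_n$ lie in $(0,\infty)$. Indeed, if $\beta=\infty$, there are infinitely many large eigenvalues. If $\alpha=0$, then as $\theta\downarrow0$ we have $\nu(\theta)\to-\infty$ on the whole line and $\nu(\theta)\to0$ on the half-line.

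In the next two lemmas, $\theta>0$ is not an eigenvalue of $X$. In each, part (b) follows from the proof of part (a) on reversing the order of the sites and interchanging $X$ and $X^{-1}$.

\begin{lemma}\label{flags}
Assume \eqref{order}.
\begin{enumerate}
\item[(a)] If $\cM_\theta\cap H_n\ne\{0\}$, then $\cM_\theta^\perp\cap H_{n-1}^\perp=\{0\}$ and $\theta\le\beta$.
\item[(b)] If $\cM_\theta^\perp\cap H_{n-1}^\perp\ne\{0\}$, then $\theta\ge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $m$ a \emph{top} if some vector of $\cM_\theta$ has its last nonzero entry at $m$. By assumption some $m\le n$ is a top.

Suppose that $m$ is a top and $m+1$ is not. Put $\mathcal N=\cM_\theta\cap H_m=\cM_\theta\cap H_{m+1}$. Both $X$ and $X^{-1}$ are bounded on $\mathcal N$. By \eqref{entries} one of them, say $G$, maps $\mathcal N$ into $H_{m+1}$, and hence into $\mathcal N$. Then $\mathcal N$ reduces $G$, so it is invariant under $G^{-1}$. But $G^{-1}_{m+2,m}\ne0$, so $G^{-1}$ moves the last nonzero entry from $m$ to $m+2$. This is a contradiction. Hence every $m\ge n$ is a top.

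A nonzero vector of $H_{n-1}^\perp$ has its first nonzero entry at some $m\ge n$. It is not orthogonal to a vector of $\cM_\theta$ whose last nonzero entry is at $m$. This proves the first claim.

For the second, fix an odd $m\ge\max(n,1)$. Setting $b_{m-1}=0$, write $X=X'\oplus X''+V$ with $V$ finitely supported. Let $E$ be the inclusion of a finite interval of sites, starting at $m$, that contains the indices $\ge m$ of all nonzero rows of $V$. Since all these sites are tops, there is a linear map $S$ into $\cM_\theta$ with $(1-\Pi_{m-1})S=E$. The function $y(z)=(X-z)^{-1}S$ is analytic off $[\theta,\infty)$, and
\[
(X''-z)(1-\Pi_{m-1})y(z)=E\bigl(I-E^TVy(z)\bigr).
\]
The last factor tends to $I$ as $z\to-\infty$. So $E^T(X''-z)^{-1}E$ extends meromorphically to $\mathbb C\setminus[\theta,\infty)$. As $e_m$ is cyclic for $X''$, this operator has only finitely many spectral points below any $\theta'<\theta$. Up to finitely many sites and entries $X''$ is $X_+$, and hence $\beta\ge\theta$.
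\end{proof}

\begin{lemma}\label{bounds}
Assume \eqref{order}.
\begin{enumerate}
\item[(a)] If $\theta>\alpha$ and $\cM_\theta\cap H_n=\{0\}$, then $\limsup_{t\to\infty}X_{nn}(t)\le\theta$.
\item[(b)] If $\theta<\beta$ and $\cM^\perp_\theta\cap H_{n-1}^\perp=\{0\}$, then $\limsup_{t\to\infty}X^{-1}_{nn}(t)\le1/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^j$ be the matrix of the section $|k|\le j$ of the initial data. Its matrix $D$ and the inverse of that matrix are sections of $D$ and $D^{-1}$. So for $v$ supported in the section,
\begin{equation}\label{section}
\langle v,(X^j)^{\pm1}v\rangle\le\langle v,X^{\pm1}v\rangle .
\end{equation}
For the same reason, the measures $\mu_-^j$ have uniformly bounded supports, and the $\mu_+^j$ are supported uniformly away from $0$. Each moment is eventually constant, so the triples of the sections converge to that of our solution. By Lemma \ref{exist}, $X^j_{nn}(t)\to X_{nn}(t)$. Also $X^j$, extended by the identity, tends to $X$ in the strong resolvent sense, since it converges on a core.

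We claim that there is $c>0$ such that, for large $j$ and all $v\in H_n$ supported in the section,
\begin{equation}\label{mass}
|\one_{(0,\theta]}(X^j)v|^2\ge c|v|^2 .
\end{equation}
Otherwise, along a subsequence, there are unit vectors $v_j$ with $\one_{(0,\theta]}(X^j)v_j\to0$ which converge weakly to some $v\in H_n$. By \eqref{section}, $\liminf\langle v_j,Xv_j\rangle\ge\theta>\alpha$. The essential spectrum of the compression of $X$ to $H_n$ lies in $[0,\alpha]$, so $v\ne0$. For continuous $g$ vanishing on $[\theta,\infty)$ we have $g(X^j)v_j\to0$, and therefore $g(X)v=0$. So $v\in\cM_\theta$, contrary to the assumption.

By Lemma \ref{lax}, $Q(t)e_n=e^{-tF(X^j)/2}v$ with $v=R(t)^{-1}e_n\in H_n$. Let $\rho$ be the spectral measure of $v$ for $X^j$, and let $K$ be the norm of $X$ on $H_n$. For $\theta'>\theta$, \eqref{section} and \eqref{mass} give
\begin{equation}\label{power}
X^j_{nn}(t)=\frac{\int xe^{-tF}d\rho}{\int e^{-tF}d\rho}\le\theta'+\frac Kc\,e^{-t(F(\theta')-F(\theta))}.
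\end{equation}
Let $j\to\infty$, then $t\to\infty$, and then $\theta'\downarrow\theta$. For (b) one uses instead $Q(t)e_n=e^{tF(X^j)/2}R(t)^Te_n$, where $R(t)^Te_n\in H_{n-1}^\perp$.
\end{proof}

The converse will rest on an estimate for \eqref{transport}. It does not assume \eqref{order}.

\begin{lemma}\label{decay}
Let $\kappa\in\mathbb R$ and $\delta>0$. Suppose that on $[t_0,\infty)$ the matrix $A$ is bounded, $A+A^T\ge(\kappa+\delta)I$, and $\|C\|\le\varepsilon<\delta^2/4$. Then $h(u)=e^{\kappa u}\sup_{t\ge t_0}\|W(u,t)\|$ is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{laplace}, $h$ is locally bounded. Let $\Psi'(s)=-A(t+s)\Psi(s)$ and $\Psi(0)=I$, so that $\|\Psi(s)\|^2\le e^{-(\kappa+\delta)s}$. From \eqref{integral},
\[
W(u,t)=\Psi(u)^T\Psi(u)+\int_0^u\Psi(s)^T(W*CW)(u-s,t+s)\Psi(s)\,ds .
\]
Hence
\[
h(u)\le e^{-\delta u}+\varepsilon\int_0^ue^{-\delta s}(h*h)(u-s)\,ds .
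\]
So $\mathcal I(u)=\int_0^uh$ satisfies $\mathcal I\le(1+\varepsilon\mathcal I^2)/\delta$. This inequality excludes the value $2/\delta$. Since $\mathcal I$ is continuous and $\mathcal I(0)=0$, it stays below $2/\delta$.
\end{proof}

\begin{theorem}\label{sorting}
Let $F$ be strictly increasing. A solution on $[0,\infty)$, on the half-line or on the whole line, has the sorting property \eqref{sorts} if and only if \eqref{order} holds. In that case the limits $\lambda_n$ are given by \eqref{lambda}.
\end{theorem}

\begin{proof}
Assume \eqref{order}, and let $\theta\notin\{\alpha,\beta\}$ be a positive number that is not an eigenvalue.

Suppose that $\theta>\lambda_n$. We claim that $\cM_\theta\cap H_n=\{0\}$. For $\theta>\beta$ this is Lemma \ref{flags}(a). For $\theta<\beta$ we have $\nu(\theta)\ge n$. If the intersection were nontrivial, \eqref{index} would give $\cM_\theta^\perp\cap H_n^\perp\ne\{0\}$, contradicting Lemma \ref{flags}(a).

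Suppose that $\theta<\lambda_n$. We claim that $\cM_\theta^\perp\cap H_{n-1}^\perp=\{0\}$. For $\theta<\alpha$ this is Lemma \ref{flags}(b). For $\theta>\alpha$ we have $\nu(\theta)\le n-1$. If the intersection were nontrivial, \eqref{index} would give $\cM_\theta\cap H_{n-1}\neq\{0\}$, again contradicting Lemma \ref{flags}(a).

Lemma \ref{bounds} now gives $\limsup X_{nn}(t)\le\lambda_n$ and $\limsup X^{-1}_{nn}(t)\le1/\lambda_n$. By \eqref{entries}, $1/X_{nn}^{-1}\le a_n\le X_{nn}$, so all three tend to $\lambda_n$. For odd $n$ it follows that $b_{n-1}+b_n\to0$. This proves \eqref{sorts}.

Conversely, assume \eqref{sorts} with some limits $\lambda_n$. By \eqref{fg} and \eqref{fg0},
\begin{equation}\label{logder}
\dot b_n/b_n\to F(\lambda_n)-F(\lambda_{n+1}).
\end{equation}
Since $b_n\to0$, we get $\lambda_n\le\lambda_{n+1}$. It therefore suffices to prove $\beta\ge\lambda_1$ and, on the whole line, $\alpha\le\lambda_0$. We prove the first inequality with $Z=F(X_+)$. The second follows in the same way with $Z=-F(X_-)$.

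By \eqref{fg}, the derivatives of all $a_n$ and $\sqrt{b_n}$ tend to $0$. So $C(t)\to0$, while $A+A^T$ tends to the diagonal matrix with entries $F(\lambda_1)\le\dots\le F(\lambda_r)$.

Apply Lemma \ref{decay} first with $t_0=0$, a large $\delta$, and a sufficiently negative $\kappa=\kappa_0$. By \eqref{Wint} and \eqref{Wzero}, $F>\kappa_0$ almost everywhere for each $\mu_+(t)$, $t\ge0$, where $\mu_+(0)=\mu_+$. So for $\operatorname{Re}\zeta<\kappa_0$ we may form
\[
\widehat W(\zeta,t)=\int_0^\infty e^{\zeta u}W(u,t)\,du,\qquad \widehat W_{ik}(\zeta,t)=\int\frac{p^+_{ik}\,d\mu_+(t)}{F-\zeta}.
\]
The same lower bound on $F$ shows that $W$ and $\partial_uW$ are $O(e^{-\kappa_0u})$, locally uniformly in $t$. We may therefore transform \eqref{transport}, and obtain
\[
\partial_t\widehat W=-I-\zeta\widehat W+A^T\widehat W+\widehat WA-\widehat WC\widehat W .
\]

Apply Lemma \ref{decay} a second time, with a small $\delta$, with $\kappa=F(\lambda_1)-2\delta$, and with $t_0$ large. It shows that $\widehat W(\zeta,t_0)$ is analytic for $\operatorname{Re}\zeta<\kappa$. The Riccati equation is solved by $\widehat W=\mathsf P\mathsf Q^{-1}$, where
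\[
\dot{\mathsf P}=(A^T-\zeta)\mathsf P-\mathsf Q,\qquad \dot{\mathsf Q}=C\mathsf P-A\mathsf Q,\qquad
\mathsf P(t_0)=\widehat W(\zeta,t_0),\quad\mathsf Q(t_0)=I .
\]
Here $\mathsf Q$ is invertible when $\operatorname{Re}\zeta<\kappa_0$, since it solves $\dot{\mathsf Q}=(C\widehat W-A)\mathsf Q$. The linear system is entire in $\zeta$. Hence $\widehat W_{11}(\zeta,0)$ extends meromorphically to $\operatorname{Re}\zeta<\kappa$.

It follows that $\supp\mu_+$ has only finitely many points with $F\le F(\lambda_1)-3\delta$. Since $\delta$ is arbitrary, $\beta\ge\lambda_1$.
\end{proof}

The rates found in \cite{CKV} persist wherever the limits are distinct, although we do not compute the constant $c_n$ below. On the half-line, conditions and terms with index $0$ are omitted.

\begin{theorem}\label{rates}
Assume \eqref{order}. As $t\to\infty$,
\[
t^{-1}\log b_n(t)\to F(\lambda_n)-F(\lambda_{n+1}).
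\]
So $b_n$ decays exponentially if and only if $\lambda_n<\lambda_{n+1}$. If $\lambda_{n-1}<\lambda_n<\lambda_{n+1}$, then
\[
\lambda_n-a_n(t)=\frac{\lambda_nb_{n-1}(t)}{\lambda_n-\lambda_{n-1}}(1+o(1))-\frac{\lambda_nb_n(t)}{\lambda_{n+1}-\lambda_n}(1+o(1)).
\]
If moreover $\lambda_{n+1}<\lambda_{n+2}$, then $e^{t(F(\lambda_{n+1})-F(\lambda_n))}b_n(t)$ has a limit $c_n\in(0,\infty)$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{logder}. If $\lambda_n<\lambda_{n+1}$, then \eqref{logder} and l'H\^opital's rule give
\[
\int_t^\infty b_n(s)\,ds=\frac{b_n(t)}{F(\lambda_{n+1})-F(\lambda_n)}(1+o(1)).
\]
Integrating the first equation of \eqref{fg} and using \eqref{fg0} gives the second claim. Finally,
\[
\dot b_n/b_n=F(a_n)-F(a_{n+1})+O(b_{n-1}+b_n+b_{n+1}).
\]
Under the last hypothesis this approaches its limit exponentially fast, and integration gives $c_n$.
\end{proof}

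\begin{remark}
On the half-line the only case not covered by \eqref{order} is $\beta=0$. Then $\mu_+$ has infinitely many support points in each interval $(0,\theta)$, while $H_n$ is a finite-dimensional space of Laurent polynomials. So \eqref{mass} and \eqref{power} hold directly in $L^2(\mu_+)$ for every $\theta>0$. This gives $X_{nn}(t)\to0$, and hence $a_n(t)\to0$ and $b_n(t)\to0$. Thus for increasing $F$, every global solution on the half-line converges.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ASS} J. Avron, R. Seiler and B. Simon, The index of a pair of projections, \emph{J. Funct. Anal.} 120 (1994), 220--237.
\bibitem{Boas} R. P. Boas, Signs of derivatives and analytic behavior, \emph{Amer. Math. Monthly} 78 (1971), 1085--1093.
\bibitem{BSR} C. F. Bracciali, J. S. Silva and A. Sri Ranga, Extended relativistic Toda lattice, L-orthogonal polynomials and associated Lax pair, arXiv:1612.01933.
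\bibitem{BR} M. Bruschi and O. Ragnisco, Lax representation and complete integrability for the periodic relativistic Toda lattice, \emph{Phys. Lett. A} 134 (1989), 365--370.
\bibitem{Com} A. K. Common, A solution of the initial value problem for half-infinite integrable lattice systems, \emph{Inverse Problems} 8 (1992).
\bibitem{Cos} S. Cosentino, The infinite relativistic Toda lattice: scattering problem and canonical structure, \emph{Inverse Problems} 7 (1991).
\bibitem{CKV} J. Coussement, A. B. J. Kuijlaars and W. Van Assche, Direct and inverse spectral transform for the relativistic Toda lattice and the connection with Laurent orthogonal polynomials, \emph{Inverse Problems} 18 (2002); arXiv:math/0204155.
\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, The Toda rarefaction problem, \emph{Comm. Pure Appl. Math.} 49 (1996), 35--83.
\bibitem{DLT} P. Deift, L. C. Li and C. Tomei, Toda flows with infinitely many variables, \emph{J. Funct. Anal.} 64 (1985), 358--402.
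\bibitem{FG} L. Faybusovich and M. Gekhtman, Elementary Toda orbits and integrable lattices, \emph{J. Math. Phys.} 41 (2000), 2905--2921.
\bibitem{GGK} I. Gohberg, S. Goldberg and N. Krupnik, \emph{Traces and Determinants of Linear Operators}, Birkh\"auser, 2000.
\bibitem{HN} E. Hendriksen and C. Nijhuis, Laurent--Jacobi matrices and the strong Hamburger moment problem, \emph{Acta Appl. Math.} 61 (2000), 119--132.
\bibitem{IV} E. K. Ifantis and K. N. Vlachou, Exact solutions of the semi-infinite Toda lattice with applications to the inverse spectral problem, \emph{Abstr. Appl. Anal.} 2004, no.~5.
\bibitem{JTW} W. B. Jones, W. J. Thron and H. Waadeland, A strong Stieltjes moment problem, \emph{Trans. Amer. Math. Soc.} 261 (1980), 503--528.
\bibitem{KXZ} S. Kotani, J. Xu and S. Zhang, Toda flow with unbounded initial data, arXiv:2604.05434.
\bibitem{Li} L. C. Li, Long time behaviour of an infinite particle system, \emph{Comm. Math. Phys.} 110 (1987), 617--623.
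\bibitem{Moser} J. Moser, Finitely many mass points on the line under the influence of an exponential potential: an integrable system, in \emph{Lecture Notes in Physics} 38, Springer, 1975, 467--497.
\bibitem{Pastro} P. I. Pastro, Orthogonal polynomials and some $q$-beta integrals of Ramanujan, \emph{J. Math. Anal. Appl.} 112 (1985), 517--540.
\bibitem{Rui} S. N. M. Ruijsenaars, Relativistic Toda systems, \emph{Comm. Math. Phys.} 133 (1990), 217--247.
\bibitem{SimA} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \emph{Ann. of Math.} 150 (1999), 1029--1057.
\bibitem{SimS} B. Simon, Zeros of OPUC and long time asymptotics of Schur and related flows, \emph{Inverse Probl. Imaging} 1 (2007), 189--215.
\bibitem{Symes} W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Physica D} 4 (1982), 275--280.
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
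\bibitem{Zhang} S. Zhang, Global well-posedness of the Toda lattice on an exact spectral phase space, arXiv:2607.11491.
\end{thebibliography}

\end{document}
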